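\documentclass[12pt,letterpaper]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\HH}{H_{l+1}^{(k)}}
\newcommand{\T}[1]{T^{(#1)}(n,l)}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\brm}{\smallskip\noindent{\bf Remark.} }

\begin{document}

\title{A Short Proof of Pikhurko's Theorem on\\
Expanded Complete $2$-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $l\ge k\ge 3$ and let $\HH$ be the $k$-uniform expansion of the
complete graph on $l+1$ vertices. Pikhurko proved that, for large $n$,
the balanced complete $l$-partite $k$-graph is the only largest
$\HH$-free $k$-graph of order $n$. We give a short proof whose only
outside ingredient is Tur\'an's theorem for graphs. It also yields an
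explicit threshold for $n$, polynomial in $l$ for each fixed $k$.
\end{abstract}

\section{Introduction}

Fix integers $l\ge k\ge 3$. A \emph{$k$-graph} $G$ is a family of
$k$-sets, called edges, and $|G|$ is their number. A \emph{graph} is a
$2$-graph. The $k$-graph $\HH$ has a \emph{core} of $l+1$ vertices and
one edge for each pair in the core. This edge consists of the pair and
$k-2$ further vertices, which lie outside the core and in no other
edge. Thus the order of $\HH$ is
\[
 h=l+1+(k-2)\binom{l+1}{2}.
\]
We write $\ex(n,F)$ for the largest number of edges in an $n$-vertex
$k$-graph that is \emph{$F$-free}, that is, contains no copy of $F$.

Split $[n]=\{1,\dots,n\}$ into $l$ parts whose sizes differ by at most
one. Let $\T j$ consist of the $j$-sets with no two vertices in the
same part, and put $t_j(n)=|\T j|$. The $k$-graph $\T k$ is
$\HH$-free, because two of any $l+1$ vertices share a part. Its edge
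density tends to
\[
 \gamma=\frac{l(l-1)\cdots(l-k+1)}{l^k}\ge\frac{k!}{k^k}>e^{-k}.
\]
We shall use the following classical result~\cite{turan}.

\begin{theorem}[Tur\'an]\label{th:turan}
A $K_{l+1}$-free graph on $n$ vertices has at most $t_2(n)$ edges,
with equality only if it is isomorphic to $\T2$.
\end{theorem}

Mubayi~\cite{mubayi} showed that $\ex(n,\HH)=(1+o(1))\,t_k(n)$ and
conjectured that the error term vanishes for large $n$.
Pikhurko~\cite{pikhurko} proved this, with uniqueness of the extremal
$k$-graph and an unspecified threshold for $n$. We prove his theorem in
the following form.

\begin{theorem}\label{th:main}
Let $l\ge k\ge3$ and $n\ge 2k^4l^6/\gamma$. Then
$\ex(n,\HH)=t_k(n)$, and every $\HH$-free $k$-graph with $n$ vertices
and $t_k(n)$ edges is isomorphic to $\T k$.
\end{theorem}

Pikhurko's proof starts from a stability theorem of
Mubayi~\cite{mubayi}, transfers it to $\HH$, and then eliminates the
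edges that violate an optimal vertex partition. Liu~\cite{liu} found a
short proof of the stability theorem, which leaves the other two steps
in place. More general results were later obtained by
Lagrangians~\cite{bij,ny}, by vertex-extendability~\cite{lmr,hlz}, and
from the stability of clique counts~\cite{gerbner}. These approaches
also pass through an approximate description of the extremal
$k$-graph.

The proof below invokes no stability theorem and constructs no vertex
partition. We look at the graph of pairs that lie in many edges. If it
has $s$ edges fewer than $\T2$, then it has $\Omega(sn^{k-2})$ fewer
$k$-cliques than $\T2$ (Lemma~\ref{lm:ratio}). All the other pairs
make up for only $O(sn^{k-3})$ edges (Lemma~\ref{lm:safe}). So $s=0$
for an extremal $k$-graph.

\brm Dense pairs and the greedy embedding are taken
from~\cite{pikhurko}. Gerbner~\cite{gerbner} bounds the size of a
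$k$-graph by the number of cliques in a graph of such pairs plus an
error term; see~\cite{gmp} for the same idea for Berge hypergraphs.
Comparing the number of cliques with the number of edges is the idea
behind Liu's proof~\cite{liu}, and the exact comparison in
Lemma~\ref{lm:ratio} is due to Goodarzi~\cite{goodarzi}. What we add is
Lemma~\ref{lm:safe}, which makes the error term proportional to $s$ and
so turns this count into an exact result.

\section{Cliques and Safe Pairs in $2$-Graphs}

For a graph $R$, let $c_k(R)$ be the number of its $k$-vertex cliques
and let $N(x)$ be the neighborhood of a vertex $x$. Given $n\ge2$, put
\[
 \rho=t_k(n)/t_2(n).
\]
For completeness we prove the first lemma, using the symmetrization of
Zykov~\cite{zykov} in the weighted form of Motzkin and
Straus~\cite{ms}.

\begin{lemma}[Goodarzi]\label{lm:ratio}
Every $K_{l+1}$-free graph $R$ on $n\ge2$ vertices satisfies
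$c_k(R)\le\rho\,|R|$.
\end{lemma}

\begin{proof}
Give each vertex $v$ the weight $w_v=1$ and consider
\[
 f=\sum_{K}\prod_{v\in K}w_v-\rho\sum_{\{u,v\}\in R}w_uw_v,
\]
where $K$ runs over the $k$-cliques of $R$. Initially
$f=c_k(R)-\rho|R|$. If two non-adjacent vertices have positive weights,
then no monomial involves both, so we can move all the weight of one of
them to the other without decreasing $f$. Repeat this until the
vertices of positive weight form a clique. There are then at most $l$
of them, so it suffices to prove that
\[
 g(y)=\sigma_k(y)-\rho\,\sigma_2(y)\le0
\]
for all non-negative integers $y_1,\dots,y_l$ with sum $n$. Here
$\sigma_j$ is the $j$-th elementary symmetric polynomial.

Suppose that $y$ maximizes $g$ and $g(y)>0$. Since $g$ vanishes at the
part sizes of $\T2$, we may assume that $y_1\ge y_2+2$. Let
$c=\sigma_{k-2}(y_3,\dots,y_l)$. Every $k$-subset of $[l]$ splits into
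a pair and a $(k-2)$-subset of $\{3,\dots,l\}$, so
$\sigma_k(y)\le c\,\sigma_2(y)$. Hence $c>\rho$. But then replacing
$(y_1,y_2)$ by $(y_1-1,y_2+1)$ increases $g$ by
$(c-\rho)(y_1-y_2-1)>0$, a contradiction.
\end{proof}

Call a pair $\{x,y\}$ of vertices of $R$ \emph{safe} if there is a set
$D$ of at most $l$ vertices such that $(N(x)\cap N(y))\setminus D$
contains no clique of order $l-1$. If $R$ is $K_{l+1}$-free, then each
of its edges is safe, with $D=\emptyset$. For non-edges, the case
$D=\emptyset$ describes those that are not \emph{clique-saturating} in
the sense of~\cite{hmmy}.

\begin{lemma}\label{lm:safe}
Let $R$ be a $K_{l+1}$-free graph with $n\ge2l^5$ vertices and
$t_2(n)-s$ edges. Then at most $3l^4s$ non-edges of $R$ are safe.
\end{lemma}

\begin{proof}
Let $p=\floor{n/(2l^4)}\ge l$. We count every vertex among its own
non-neighbors. Start with $U=V(R)$, and let $u$ always denote the
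current size of $U$. As long as some vertex of $U$ has more than
$\floor{u/l}+p$ non-neighbors in $U$, delete it from $U$. Such a step
removes at most $u-\ceil{u/l}-p$ edges, whereas
$t_2(u)-t_2(u-1)=u-\ceil{u/l}$. So it lowers $t_2(u)-|R[U]|$ by at
least $p$. This difference starts at $s$ and, by
Theorem~\ref{th:turan}, is never negative. Hence the final set $U$
satisfies $n-u\le s/p$.

We claim that
\begin{equation}\label{eq:safe}
 \text{$R$ has at most $t_2(n)+n(n-u)$ safe pairs.}
\end{equation}
This is trivial if $u\le n/2$, so assume that $u>n/2\ge l^4p$. At most
$n(n-u)$ pairs have a vertex outside $U$. By Theorem~\ref{th:turan}, it
is therefore enough to show that the safe pairs inside $U$ form a
$K_{l+1}$-free graph.

Put $a=\floor{u/l}+p$, so that $u/l\le a\le u/l+p\le u$. For each
$x\in U$, choose a set $A_x\subseteq U$ of exactly $a$ vertices that
contains all non-neighbors of $x$ in $U$. Let $\{x,y\}\subseteq U$ be a
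safe pair with the corresponding set $D$. Take a maximal clique $Q$,
possibly empty, in $U\setminus(A_x\cup A_y\cup D)$. Then $|Q|\le l-2$.
By maximality, $U$ is covered by $A_x$, $A_y$, $D$ and the sets $A_z$
with $z\in Q$. Thus $u\le la-|A_x\cap A_y|+l$, which gives
\[
 |A_x\cap A_y|\le lp+l\le(l+1)p.
\]
If all pairs in an $(l+1)$-set $L\subseteq U$ were safe, then
inclusion-exclusion would give
\[
 u\ge\Big|\bigcup_{x\in L}A_x\Big|
  \ge(l+1)\,\frac ul-\binom{l+1}{2}(l+1)p.
\]
This means that $u\le\frac12\,l^2(l+1)^2p\le l^4p$, contrary to our
assumption. So~\eqref{eq:safe} holds.

The $t_2(n)-s$ edges of $R$ are among the safe pairs. Hence the number
of safe non-edges is at most $s+n(n-u)\le(1+n/p)\,s\le3l^4s$.
\end{proof}

\section{Exactness}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $G$ be any $\HH$-free $k$-graph on $[n]$ and put
$m=h\binom{n-3}{k-3}$. Call a pair of vertices \emph{dense} if it lies
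in more than $m$ edges of $G$. Let $R$ be the graph of dense pairs, and
let $B$ be the set of the other pairs that lie in at least one edge
of~$G$.

Given a pair $\{x,y\}$ and a set $S$ of at most $h$ vertices, at most
$m$ edges contain $x$, $y$ and a third vertex belonging to $S$. So if
the pair is dense, then some edge through it has no other vertex in
$S$. Thus, when we build a copy of $\HH$ on a given core, edges for the
dense pairs can be chosen greedily, one at a time. This has two
consequences.

First, $R$ is $K_{l+1}$-free. Write $|R|=t_2(n)-s$, where $s\ge0$ by
Theorem~\ref{th:turan}.

Second, every pair $\{x,y\}\in B$ is safe in $R$. Indeed, take an edge
$D\in G$ containing it, and note that $|D|=k\le l$. If
$(N(x)\cap N(y))\setminus D$ contained a clique $Q$ of order $l-1$,
then $D$ would extend greedily to a copy of $\HH$ with core
$Q\cup\{x,y\}$. Hence $|B|\le3l^4s$ by Lemma~\ref{lm:safe}.

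Each edge of $G$ is a clique of $R$ or contains a pair from $B$. By
Lemma~\ref{lm:ratio},
\begin{equation}\label{eq:main}
 |G|\le c_k(R)+m|B|\le\rho\,(t_2(n)-s)+3l^4ms
 \le t_k(n)-\frac{\rho s}{2},
\end{equation}
provided that $\rho\ge6l^4m$. This condition clearly holds for large
$n$, since $\rho=\Theta(n^{k-2})$ and $m=O(n^{k-3})$; we check the
stated threshold below. Thus $|G|\le t_k(n)$. If equality holds, then
$s=0$, so $B$ is empty and $R\cong\T2$ by Theorem~\ref{th:turan}. The
$t_k(n)$ edges of $G$ are then exactly the $k$-cliques of $R$, that is,
$G\cong\T k$.

It remains to check the threshold. Assign the vertices to $l$ parts
independently and uniformly at random. The resulting complete
multipartite graph has on average $\gamma\binom nk$ cliques of order
$k$, so Lemma~\ref{lm:ratio} gives
\begin{equation}\label{eq:rho}
 \rho\binom n2\ge\gamma\binom nk.
\end{equation}
Using $h\le(k-1)\binom{l+1}2\le\frac23kl^2$ and
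$\frac{n-2}{k-2}\ge\frac nk$, we obtain
\[
 \frac{\rho}{m}\ge\frac{2\gamma\,(n-2)}{h\,k(k-1)(k-2)}
 \ge\frac{3\gamma n}{k^4l^2}\ge6l^4. \qedhere
\]
\end{proof}

\section{Concluding Remarks}

Inequality~\eqref{eq:main} holds for every $\HH$-free $k$-graph, so
stability comes out as a consequence of the proof. We need a theorem of
F\"uredi~\cite{furedi}: a $K_{l+1}$-free graph with $n$ vertices and
$t_2(n)-s$ edges can be made $l$-partite by deleting at most $s$ edges.
A $k$-graph is \emph{$l$-partite} if its vertices can be split into $l$
parts so that no edge has two vertices in one part.

\begin{theorem}\label{th:stable}
Let $l\ge k\ge3$ and $n\ge2k^4l^6/\gamma$. Every $\HH$-free $k$-graph
$G$ with $n$ vertices and $t_k(n)-q$ edges can be made $l$-partite by
deleting at most $k^2q/\gamma$ edges.
\end{theorem}

\begin{proof}
We keep the notation of the previous section. By~\eqref{eq:main} we
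have $\rho s\le2q$, so at most $m|B|\le\rho s/2\le q$ edges of $G$
contain a pair from $B$. Delete them. Next, choose at most $s$ pairs
whose removal makes $R$ $l$-partite, and delete all edges containing
one of these pairs. By~\eqref{eq:rho}, there are at most
$s\binom{n-2}{k-2}\le s\binom k2\rho/\gamma\le k(k-1)q/\gamma$ such
edges. The remaining $k$-graph is $l$-partite, and
$q+k(k-1)q/\gamma\le k^2q/\gamma$.
\end{proof}

Liu~\cite{liu} used F\"uredi's theorem in the same way under the
stronger assumption that the pairs covered by edges of $G$ form a
$K_{l+1}$-free graph. We have made no attempt to optimize the threshold
for $n$ in Theorems~\ref{th:main} and~\ref{th:stable}.

\small
\begin{thebibliography}{99}

\bibitem{bij}
A.~Brandt, D.~Irwin, and T.~Jiang, \emph{Stability and Tur\'an numbers
of a class of hypergraphs via Lagrangians}, Combin.\ Probab.\ Comput.\
\textbf{26} (2017), 367--405.

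\bibitem{furedi}
Z.~F\"uredi, \emph{A proof of the stability of extremal graphs,
Simonovits' stability from Szemer\'edi's regularity}, J.\ Combin.\
Theory Ser.~B \textbf{115} (2015), 66--71.

\bibitem{gerbner}
D.~Gerbner, \emph{On non-degenerate Tur\'an problems for expansions},
arXiv:2309.01857.

\bibitem{gmp}
D.~Gerbner, A.~Methuku, and C.~Palmer, \emph{General lemmas for
Berge-Tur\'an hypergraph problems}, arXiv:1808.10842.

\bibitem{goodarzi}
A.~Goodarzi, \emph{Convex hull of face vectors of colored complexes},
arXiv:1210.8390.

\bibitem{hmmy}
J.~He, F.~Ma, J.~Ma, and X.~Ye, \emph{The minimum number of
clique-saturating edges}, arXiv:2201.03983.

\bibitem{hlz}
J.~Hou, X.~Liu, and H.~Zhao, \emph{A criterion for
Andr\'asfai--Erd\H os--S\'os type theorems and applications},
arXiv:2401.17219.

\bibitem{liu}
X.~Liu, \emph{New short proofs to some stability theorems},
arXiv:1903.01606.

\bibitem{lmr}
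X.~Liu, D.~Mubayi, and C.~Reiher, \emph{A unified approach to
hypergraph stability}, arXiv:2104.00167.

\bibitem{ms}
T.~S.~Motzkin and E.~G.~Straus, \emph{Maxima for graphs and a new proof
of a theorem of Tur\'an}, Canad.\ J.\ Math.\ \textbf{17} (1965),
533--540.

\bibitem{mubayi}
D.~Mubayi, \emph{A hypergraph extension of Tur\'an's theorem},
J.\ Combin.\ Theory Ser.~B \textbf{96} (2006), 122--134.

\bibitem{ny}
S.~Norin and L.~Yepremyan, \emph{Tur\'an numbers of extensions},
J.\ Combin.\ Theory Ser.~A \textbf{155} (2018), 476--492.

\bibitem{pikhurko}
O.~Pikhurko, \emph{Exact computation of the hypergraph Tur\'an function
for expanded complete $2$-graphs}, J.\ Combin.\ Theory Ser.~B
\textbf{103} (2013), 220--225.

\bibitem{turan}
P.~Tur\'an, \emph{On an extremal problem in graph theory} (in
Hungarian), Mat.\ Fiz.\ Lapok \textbf{48} (1941), 436--452.

\bibitem{zykov}
A.~A.~Zykov, \emph{On some properties of linear complexes} (in
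Russian), Mat.\ Sbornik \textbf{24(66)} (1949), 163--188.

\end{thebibliography}

\end{document}
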